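\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\tpsi}{\tilde\psi}

\begin{document}

\title{On Inelastic Soliton Collisions in Discrete Vector Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integrable symmetric discretization of the vector nonlinear Schr\"odinger equation is the case $B=1$ of a family of coupled Ablowitz--Ladik lattices with cross-phase coefficient $B$. We prove that all collisions between solitons of different components are elastic if and only if $B=0$ or $B=1$. For every other real $B$, generic collisions in an explicit range of amplitudes and velocities are inelastic. No small parameter is needed. The obstruction is a lattice sideband whose limiting amplitude contains the factor $B(1-B)^2$.
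\end{abstract}

\section{Introduction}

A clean collision of two solitary waves is commonly read as a sign of integrability, and a radiative collision as a sign of its absence. The two observations are not equally easy to confirm. For the first it is enough to exhibit an exact solution. For the second one must show that a solution which is not known explicitly fails to separate into solitary waves, even when the failure is too small to be seen in a computation.

The Ablowitz--Ladik discretization of the nonlinear Schr\"odinger (NLS) equation,
\begin{equation}
 i\frac{d}{dt}q_n=\frac1{h^2}(q_{n-1}-2q_n+q_{n+1})+|q_n|^2(q_{n-1}+q_{n+1}),
 \label{al}
\end{equation}
is solvable by the inverse scattering transform (IST) \cite{AL}. Ablowitz, Ohta and Trubatch \cite{AOT} studied its two-component extension
\begin{equation}
 i\frac{d}{dt}q^{(j)}_n=\frac{q^{(j)}_{n-1}-2q^{(j)}_n+q^{(j)}_{n+1}}{h^2}
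 +\bigl(|q^{(j)}_n|^2+B|q^{(3-j)}_n|^2\bigr)\bigl(q^{(j)}_{n-1}+q^{(j)}_{n+1}\bigr),
 \label{coupled}
\end{equation}
where $j=1,2$. In their simulations the collisions were elastic for the \emph{symmetric system}, $B=1$, and strongly inelastic for $|B|\neq1$. They took this contrast as evidence that the symmetric system is integrable.

The first half of the contrast is now well understood. The symmetric system has a Lax pair and an IST \cite{TUW,AOT99,APT}, and its soliton and breather interactions are known explicitly \cite{APT,LCP}. To our knowledge the second half has not been proved for any $B$. Inelastic collisions in other perturbations of \eqref{al} have been studied numerically \cite{DKMF}. For the continuum limit of \eqref{coupled}, obstructions to integrability were found in \cite{ZS}.

Here we prove the second half for every real $B\neq0,1$, including $B=-1$. Thus the symmetric system and the uncoupled system are the only members of the family in which all collisions are elastic. The precise statements, including the rates of convergence that enter the word ``elastic'', are in Section~\ref{collisions}.

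The mechanism belongs to the lattice. Long before a collision, the exponential tail of one soliton passes through the other. A moving lattice soliton is a time-periodic scatterer, so it converts part of this tail into sidebands. We show that in an elastic collision the lowest sideband must be absent. In a suitable limit its amplitude becomes a Fourier coefficient of the elliptic function
\begin{equation}
 \Pi(x)=\prod_{n\in\mathbb Z}\bigl(1+B\sinh^2a\,\sech^2a(x+n)\bigr).
 \label{Pi}
\end{equation}
For $B=1$ this function is constant, which expresses the conservation of $\prod_n(1+h^2|q_n|^2)$ by \eqref{al}. For other $B\neq0$ it is, in general, not constant.

Several ideas are taken from earlier work. Inelasticity was proved in perturbative regimes by Martel and Merle for the quartic Korteweg--de Vries equation \cite{MM11} and by Perelman for NLS equations \cite{Pe}. The use of spatial tails to exclude pure multi-solitons is due to Martel and Merle \cite{MM15}. Liu and Yang \cite{LY} have extended their two-soliton result to all speeds by subtracting a soliton and isolating the first interaction with a Laplace transform; Section~\ref{inelastic} has a similar plan. In Section~\ref{tails} some Fourier modes are integrated forward in time and the others backward, as in \cite{KPV}. The effect of motion on scattering by a lattice potential is discussed in \cite{Lo}. Our argument uses no conservation law and no stability theorem for the solitons.

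\section{Soliton Collisions in the Coupled System\label{collisions}}

Put $(q^{(1)}_n,q^{(2)}_n)=h^{-1}e^{2i\tau}\overline{u_n(\tau)}$ with $\tau=t/h^2$, and rename $\tau$ as $t$. With $u=(q,p)$ and $(Ky)_n=y_{n-1}+y_{n+1}$, the system \eqref{coupled} becomes
\begin{equation}
 \dot u=iKu+N(u),\qquad
 N(u)=i\bigl((|q|^2+B'|p|^2)Kq,\ (B|q|^2+|p|^2)Kp\bigr),
 \label{sys}
\end{equation}
with $B'=B$. Except in Corollary~\ref{iff} we allow $B'$ to be any real number. Solutions take values in $\ell^2$. We write $\|\cdot\|$ for the $\ell^2$ norm and $\|\cdot\|_{n\ge X}$ for the norm over the sites $n\ge X$.

Each component by itself carries the solitons of \eqref{al},
\begin{equation*}
 S_{j,n}(t)=\sinh a_j\,\sech\bigl(a_j(n-c_jt-x_j)\bigr)\,
 e^{i(b_jn+2t\cosh a_j\cos b_j+\phi_j)},
\end{equation*}
where $a_j>0$, $-\pi/2\le b_j<3\pi/2$ and $c_j=2a_j^{-1}\sinh a_j\sin b_j$. We place the \emph{target} $S_1$ in the first component and the \emph{projectile} $S_2$ in the second, and assume throughout that
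\begin{equation*}
 a_2\le a_1,\qquad c_1<c_2 .
\end{equation*}
When $B'=B$, any pair with different velocities takes this form after exchanging the components and reflecting the lattice if necessary. Set
\begin{equation*}
 \kappa=b_2+ia_2,\qquad \gamma=a_2(c_2-c_1).
\end{equation*}
The leading tail of the projectile is a multiple of $e^{i\kappa n+2it\cos\kappa}$, and the overlap of the two solitons is of order $e^{-\gamma|t|}$.

\subsection{Elastic and Inelastic Collisions}

A solution of \eqref{sys} is \emph{incoming} if
\begin{equation}
 \|u(t)-(S_1,S_2)(t)\|=O(e^{rt})\quad\text{as }t\to-\infty,\quad\text{for every }r<\gamma .
 \label{in}
\end{equation}
Incoming solutions always exist (Proposition~\ref{exist}). The collision is \emph{elastic} if some incoming solution exists for all $t$ and satisfies, for some $\epsilon>0$,
\begin{equation}
 \|u(t)-\sigma_1S_1^+(t)-\sigma_2S_2^+(t)\|=O(t^{-1-\epsilon})\quad\text{as }t\to+\infty .
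 \label{out}
\end{equation}
Here $S_j^+$ has the same $a_j,b_j$ as $S_j$ and any position and phase, and $\sigma_j\in\mathbb C^2$ is any polarization for which $\sigma_jS_j^+$ solves \eqref{sys}. The collision is \emph{strictly elastic} if the norm in \eqref{out} is $O(e^{-rt})$ for every $r<\gamma$.

For $B=B'=0$ every collision is strictly elastic. The same holds for $B=B'=1$, by the explicit solution with orthogonal polarizations in \cite[Section 5.1]{AOT} (see also \cite{LCP}).

Let $\mu(c)=\max_{\alpha\ge0}(c\alpha-2\sinh\alpha)$. It vanishes for $c\le2$, the largest group velocity of the lattice. For a given target let
\begin{equation*}
 \Omega=\{b+i\alpha:\ \alpha>0,\ -\tfrac\pi2<b<\tfrac{3\pi}2,\ 2\sinh\alpha\sin b-c_1\alpha>\mu(-c_1)\}.
\end{equation*}
Thus $\kappa\in\Omega$ exactly when $\gamma>\mu(-c_1)$. We shall use the two conditions
\begin{align}
 \bigl|2\cosh a_2\cos b_2+c_1(b_2-\tfrac\pi2)\bigr|&>\pi|c_1|,\label{condA}\\
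 2\sinh2a_2-2\sinh a_2&>(3\pi+a_2)|c_1|.\label{condB}
\end{align}

\begin{theorem}\label{main}
Let $B\neq0,1$ be real. Fix a target with $c_1\neq0$ and
\begin{equation}
 B\sinh^2a_1\neq\sinh^2(ja_1),\qquad j=2,3,\dots
 \label{nonres}
\end{equation}
There is a set $\mathcal Z$ with no accumulation point in $\Omega$ such that the following holds for every projectile with $\kappa\notin\mathcal Z$, whatever the positions and phases.
\begin{itemize}
\item[(a)] Suppose that $-2\le c_1<c_2<2$ and that \eqref{condA} holds. Then there is $v>c_2$ such that every global incoming solution satisfies
\begin{equation}
 \limsup_{t\to+\infty}\,t^{1+\epsilon}\|u(t)\|_{n\ge vt}=\infty\qquad\text{for every }\epsilon>0 .
 \label{ahead}
\end{equation}
In particular, the collision is not elastic.
\item[(b)] Suppose that $\gamma>\max\{\mu(-c_1),\mu(c_2)\}$ and that \eqref{condA} or \eqref{condB} holds. Then the collision is not strictly elastic.
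\end{itemize}
\end{theorem}

Condition \eqref{nonres} excludes no amplitude if $B\le4$ and finitely many otherwise, since $\sinh(ja)/\sinh a$ increases from $j$ to infinity with $a$. The conclusion \eqref{ahead} concerns the region ahead of both solitons. It therefore also rules out convergence at the rate \eqref{out} to reflected solitons, to a bound state, or to any other finite sum of exponentially localized waves with velocities at most $c_2$.

One may instead fix both solitons and vary the coupling.

\begin{theorem}\label{isolated}
Fix two solitons with $c_1\ne0$ which satisfy the assumptions of (a), or those of (b). Then the corresponding conclusion holds for all real $B$ outside a set with no finite accumulation point. In particular, it holds for all $B\neq1$ sufficiently close to $1$.
\end{theorem}

The assumptions of (a) hold in the continuum regime, where $a_j,b_j=O(h)$ and $h$ is small: the left side of \eqref{condA} tends to $2$ and the velocities tend to $0$. They also hold for $(a_1,b_1)=(2,-0.1)$ and $(a_2,b_2)=(1,0.1)$, the parameters of \cite[Figure 1]{AOT} with $h=1$. There the left side of \eqref{condA} exceeds $3$ and $|c_1|<0.37$.

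The assumptions of (b) hold for every head-on pair, $c_1<0<c_2$, with $a_1=a_2=a\ge2$. Indeed, $|c_j|\le2a^{-1}\sinh a$ gives $\mu(|c_j|)\le a|c_j|<\gamma$, and \eqref{condB} follows from $3\pi/a+2<2\cosh a$.

\begin{corollary}\label{iff}
In the system \eqref{coupled}, all collisions between solitons of different components are elastic if and only if $B=0$ or $B=1$.
\end{corollary}

\begin{proof}
Sufficiency was noted above. If $B\neq0,1$, choose $a_1$ satisfying \eqref{nonres} and a small $b_1<0$. The assumptions of (a) then hold on a nonempty open set of $\kappa$, and this set is not contained in $\mathcal Z$.
\end{proof}

\subsection{Incoming Solutions}

The solitons may be linearly unstable. As in \cite{CMM}, we select the unstable components so that the solution converges.

\begin{proposition}\label{exist}
For all real $B,B'$ and all $S_1,S_2$ as above, there is an incoming solution on some interval $(-\infty,-T]$.
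\end{proposition}

\begin{proof}
Let $\mathcal V_1,\mathcal V_2$ be the real-linear derivatives of $N$ at $(S_1,0)$ and $(0,S_2)$. For $u=(S_1,S_2)+y$ the equation is
\begin{equation*}
 (\partial_t-iK-\mathcal V_1-\mathcal V_2)y=f_0+Q(y).
\end{equation*}
Here $\|f_0\|\le Ce^{\gamma t}$ and $Q(0)=0$. On the ball $\|y\|\le R\le1$, the map $Q$ has Lipschitz constant at most $C(e^{\gamma t}+R)$.

Up to a lattice shift and a constant phase rotation, $\mathcal V_j$ has period $\tau_j=1/|c_j|$ in $t$ (take $\tau_j=1$ if $c_j=0$). It is compact, so the monodromy operator of $\partial_t-iK-\mathcal V_j$ is an invertible isometry plus a compact operator. Its spectrum outside the unit circle consists of isolated eigenvalues $\lambda$ of finite multiplicity. Choose $r_0\in(\gamma/2,\gamma)$ so that no exponent $\tau_j^{-1}\log|\lambda|$, $j=1,2$, lies in $[r_0,\gamma)$.

Let $X_r$ be the space of continuous $f$ with norm $\sup_{t\le-T}e^{-rt}\|f(t)\|$. Integrate the modes with exponent at least $\gamma$ backward from $-T$, and the rest forward from $-\infty$. This gives a right inverse $G_j$ of $\partial_t-iK-\mathcal V_j$ which is bounded on each $X_r$, $r_0\le r<\gamma$, uniformly in $T$.

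Take smooth functions $\zeta_j,\tilde\zeta_j$ of $n/t$, with compactly supported derivatives, such that $\zeta_1+\zeta_2=1$ and $\tilde\zeta_j\zeta_j=\zeta_j$, and such that $\tilde\zeta_j$ vanishes near $c_{3-j}$. Put $G=\sum_j\tilde\zeta_jG_j\zeta_j$. The commutators with $\tilde\zeta_j$ and the products $\mathcal V_{3-j}\tilde\zeta_j$ are $O(1/|t|)$. Hence $(\partial_t-iK-\mathcal V_1-\mathcal V_2)G=1+\mathcal E$, where $|t|\mathcal E$ is bounded on each of these $X_r$, uniformly in $T$.

For large $T$, the equation $f=f_0-\mathcal Ef+Q(Gf)$ is solved by contraction in the unit ball of $X_{r_0}$. Then $y=Gf$ solves the problem, and $Q(y)\in X_\gamma$ because $2r_0>\gamma$. Given $r\in(r_0,\gamma)$, let $\mathcal E_1$ be $\mathcal E$ multiplied by a cutoff to times so negative that its norm is less than $1$ on both $X_{r_0}$ and $X_r$. Since $(1+\mathcal E_1)f\in X_r$, the Neumann series gives $f\in X_r$, and so $y\in X_r$.
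\end{proof}

\section{Scattering by a Moving Soliton\label{scattering}}

From now on $c_1\neq0$, and we translate time so that $x_1=0$. We fix a smooth function $\chi$ with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. In this section $a=a_1$ and $c=c_1$.

A small wave in the second component, in the presence of the target, satisfies $\cD y=0$, where
\begin{equation*}
 \cD y=\dot y-iF(n-ct)Ky,\qquad F=1+V,\qquad V(x)=B\sinh^2a\,\sech^2ax .
\end{equation*}
With $x=n-ct$ we have $\cD(e^{st}Y(x))=e^{st}(s-\cL)Y$, where
\begin{equation*}
 \cL Y=cY'+iFKY,\qquad (KY)(x)=Y(x-1)+Y(x+1).
\end{equation*}
The free operator $\cL_0=c\partial_x+iK$ multiplies $e^{ikx}$ by
\begin{equation*}
 \Lambda(k)=2i\cos k+ick .
\end{equation*}
Note that $\re\Lambda(b+i\alpha)=2\sinh\alpha\sin b-c\alpha$, so that $\re\Lambda(\kappa)=\gamma$.

\subsection{The Sidebands}

\begin{lemma}\label{roots}
The function $\Lambda$ maps $\Omega$ biholomorphically onto the half-plane $\mathcal H=\{\re s>\mu(-c)\}$. Its inverse satisfies $k(s+id)=\frac\pi2+i\log s+o(1)$ as $s\to+\infty$, for fixed real $d$.
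\end{lemma}

\begin{proof}
On the boundary of the half-strip $\im k>0$, $-\pi/2<\re k<3\pi/2$ we have $\re\Lambda\le\mu(-c)$. Inside it, $\Lambda=ie^{-ik}(1+o(1))$ as $\im k\to\infty$. So $\Lambda:\Omega\to\mathcal H$ is proper, and every preimage of $s+id$ has the stated form. By Rouch\'e's theorem on the disc $|k-\frac\pi2-i\log s|<1$, there is exactly one preimage for large $s$. A proper holomorphic map of degree one is biholomorphic.
\end{proof}

The \emph{sidebands} of $k(s)$ are
\begin{equation*}
 k_\pm(s)=k(s\mp2\pi ic)\pm2\pi .
\end{equation*}
They differ from $k(s)$ and satisfy $\Lambda(k_\pm(s))=s$.

\begin{lemma}\label{lower}
Let $\kappa\in\Omega$, and let $\alpha$ be the smaller of the numbers $\im k_\pm(\Lambda(\kappa))$. Then \eqref{condA} is equivalent to $\alpha<a_2$, and \eqref{condB} implies $\alpha<2a_2$.
\end{lemma}

\begin{proof}
Fix $\re s$, write $k(s)=b+i\eta$, and put
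\begin{equation*}
 d=\im s-\tfrac\pi2c=2\cosh\eta\cos b+c(b-\tfrac\pi2).
\end{equation*}
The identity $\Lambda(\pi-\bar k)=\overline{\Lambda(k)}+i\pi c$ shows that $\eta$ is even in $d$, and that $b=\pi/2$ exactly when $d=0$. The derivative $\partial\eta/\partial d=2\sinh\eta\cos b/|\Lambda'(k)|^2$ thus vanishes only at $d=0$. Since $\eta\to\infty$ with $|d|$, it is strictly increasing in $|d|$. The lower sideband replaces $|d|$ by $\bigl||d|-2\pi|c|\bigr|$. This is smaller exactly when $|d|>\pi|c|$, which is \eqref{condA}.

If \eqref{condA} fails, then $\alpha\ge a_2$ and the lower sideband has $|d|\le2\pi|c|$. Its real part $b$ therefore satisfies $|2\cosh\alpha\cos b|\le3\pi|c|$. Also $2\sinh\alpha\sin b=2\sinh a_2\sin b_2+c(\alpha-a_2)$. Adding absolute values gives
\begin{equation*}
 2\sinh\alpha-2\sinh a_2-|c|(\alpha-a_2+3\pi)\le0 .
\end{equation*}
The left side is convex in $\alpha$ and negative at $a_2$. By \eqref{condB} it is positive at $2a_2$. Hence $\alpha<2a_2$.
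\end{proof}

\subsection{Scattering Solutions}

We use the analytic Fredholm theorem \cite[Theorem VI.14]{RS}: if $A$ is an analytic family of compact operators on a connected open set and $1-A$ is invertible at one point, then $(1-A)^{-1}$ is meromorphic.

For $\re s>0$ the operator $VK(s-\cL_0)^{-1}$ is compact on $L^2(\mathbb R)$, because $c\neq0$, and it is small for large $\re s$. So $(s-\cL)^{-1}:L^2\to H^1$ is meromorphic in $\re s>0$. Let $\Sigma$ be its set of poles. If $s\notin\Sigma$, $\eta\ge0$ and $2\sinh\eta-c\eta<\re s$, then
\begin{equation}
 g\in L^2,\ e^{\eta x}g\in L^2\quad\Longrightarrow\quad e^{\eta x}(s-\cL)^{-1}g\in H^1,
 \label{weighted}
\end{equation}
with bounds locally uniform in $s$. For $\cL_0$ this holds because, by convexity, $1/(s-\Lambda(k))$ is analytic and $O(1/(1+|k|))$ in the strip $0\le\im k\le\eta$. For $\cL$, iterate $Y=(s-\cL_0)^{-1}(g+iVKY)$; each step raises the exponent by $2a$ until $\eta$ is reached.

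Let $\im k>0$ and $\re\Lambda(k)>0$. Expand $V=\sum_{j\ge1}V_je^{2ajx}$ for $x<0$. Define meromorphic functions $A_j(k)$ by $A_0=1$ and
\begin{equation*}
 \bigl(\Lambda(k)-\Lambda(k-2iaj)\bigr)A_j=2i\sum_{l<j}V_{j-l}\cos(k-2ial)A_l .
\end{equation*}
Choose $J\ge0$ with $2a(J+1)>\im k$, and let $Y_k=(1-\chi)e^{ikx}\sum_{j\le J}A_je^{2ajx}$. Then $g_k=(\Lambda(k)-\cL)Y_k$ decays exponentially on the left and vanishes for $x\ge3$. Put
\begin{equation}
 \psi_k=Y_k-(\Lambda(k)-\cL)^{-1}g_k .
 \label{psi}
\end{equation}
This function solves $\cL\psi_k=\Lambda(k)\psi_k$. It does not depend on $J$, since increasing $J$ changes $Y_k$ by an element of $H^1$. It is therefore meromorphic in $k$, with values in $H^1_{\rm loc}$. When $\im k<2a$ we may take $J=0$, and $\psi_k$ is regular if $\Lambda(k)\notin\Sigma$.

Since $F$ is even, $\tpsi_k(x)=(K\psi_k)(-x)$ solves the transposed equation
\begin{equation}
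 -c\tpsi_k'+iK(F\tpsi_k)=\Lambda(k)\tpsi_k .
 \label{transposed}
\end{equation}
If $\im k<2a$ and $\Lambda(k)\notin\Sigma$, then \eqref{weighted} gives $\delta>0$ such that, locally uniformly in $k$,
\begin{equation}
 |\tpsi_k(x)|\le Ce^{x\im k}\quad(x\ge0),\qquad |\tpsi_k(x)|\le Ce^{\delta x}\quad(x\le0).
 \label{testbound}
\end{equation}
By \eqref{transposed}, the same bounds hold for $\tpsi_k'$.

We define the \emph{sideband amplitudes} by
\begin{equation*}
 W_\pm(s)=\int_{\mathbb R}\tpsi_{k_\pm(s)}\,[\cL,\chi]\,\psi_{k(s)}\,dx .
\end{equation*}
The integrand is supported in $[0,3]$, so $W_\pm$ is meromorphic in all of $\mathcal H$.

\begin{lemma}\label{flux}
Let $s\in\mathcal H\setminus\Sigma$, and suppose that $\kappa=k(s)$ and $k'=k_\pm(s)$ have imaginary parts less than $2a$. Put $I(Y)=\int\tpsi_{k'}(s-\cL)Y\,dx$. Then
\begin{equation*}
 I\bigl((1-\chi)e^{i\kappa x}\bigr)=W_\pm(s),\qquad I\bigl(\chi e^{i\kappa x}\bigr)=0 .
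\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{transposed} and \eqref{testbound}, $I(Y)=0$ if $Y\in H^1$ vanishes for large positive $x$. This applies to $(1-\chi)(e^{i\kappa x}-\psi_\kappa)$. The first identity follows, since $(s-\cL)((1-\chi)\psi_\kappa)=[\cL,\chi]\psi_\kappa$.

For the same reason $I(Y_L)$, where $Y_L=\chi(x-L)e^{i\kappa x}$, does not depend on $L$. As $L\to+\infty$ we have $Y_L\to0$ in $H^1$. Both $\tpsi_{k'}-2\cos k'\,e^{-ik'x}$ and $Ve^{-ik'x}$ lie in $L^2(0,\infty)$. Hence
\begin{equation*}
 I(Y_L)=2\cos k'\int e^{-ik'x}(s-\cL_0)Y_L\,dx+o(1).
\end{equation*}
The last integral is also independent of $L$, because $e^{-ik'x}$ solves the free transposed equation. By translation it is a constant multiple of $e^{i(\kappa-k')L}$. Since $\kappa\neq k'$, it is zero.
\end{proof}

\subsection{The Limiting Amplitude}

To show that $W_\pm$ does not vanish identically, we follow it far beyond the physical range of $s$.

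\begin{proposition}\label{limit}
As $s\to+\infty$ through real values, outside the discrete set where \eqref{psi} is singular,
\begin{equation*}
 \frac{W_\pm(s)}{s^2}\ \longrightarrow\
 \frac{2\pi^2i\,\sinh^2a}{a^2\sinh(\pi^2/a)}\;B(1-B)^2\prod_{j\ge2}\Bigl(1-\frac{B\sinh^2a}{\sinh^2(ja)}\Bigr)^2 .
\end{equation*}
\end{proposition}

\begin{proof}
Let $k$ be one of $k(s),k_\pm(s)$. By Lemma~\ref{roots}, $z=e^{ik}=is^{-1}(1+o(1))$. The function $\varphi=e^{-ikx}\psi_k$ satisfies
\begin{equation*}
 P_z\varphi:=(1+z^2)\varphi+icz\varphi'-F(x)\bigl(\varphi(x-1)+z^2\varphi(x+1)\bigr)=0 .
\end{equation*}
For $z=0$ this equation has the solution $\varphi_0(x)=\prod_{j\ge0}F(x-j)$. We first show that $\varphi\to\varphi_0$ in $L^2_{\rm loc}$.

Introduce the weight $\omega(x)=e^{-ax}\prod_{j\ge0}(1+|V(x-j)|)^{-1}$. It is comparable to $e^{-ax}$, its logarithmic derivative is bounded, and
\begin{equation*}
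 \omega(x)|F(x)|\le e^{-a}\omega(x-1).
\end{equation*}
Choose a real $\phi=o(1)$ for which $ie^{i\phi}z$ is real. If $\omega Y\in H^1$, integration by parts and the Cauchy--Schwarz inequality give
\begin{equation*}
 \re\, e^{i\phi}\!\int\omega^2\,\overline Y\,P_zY\,dx\ \ge\ (\cos\phi-e^{-a}-C|z|)\,\|\omega Y\|_{L^2}^2 .
\end{equation*}
Thus $\|\omega Y\|_{L^2}\le C\|\omega P_zY\|_{L^2}$, uniformly for large $s$.

This estimate applies to $Y=\varphi-\varphi_0$. Indeed, $\eta=\im k-a$ satisfies $2\sinh\eta-c\eta=se^{-a}(1+o(1))<s$. So \eqref{weighted} and \eqref{psi} give $\omega(\varphi-1)\in H^1$. Moreover $\varphi_0-1$ and $\varphi_0'$ are bounded, and are $O(e^{2ax})$ on the left. Hence $\omega(\varphi_0-1)\in H^1$ and $\|\omega P_z\varphi_0\|_{L^2}=O(|z|)$. It follows that $\|\omega(\varphi-\varphi_0)\|_{L^2}=O(|z|)$.

Now write $k=k(s)$, $k'=k_\pm(s)$, $z=e^{ik}$ and $z'=e^{ik'}$. In $L^2_{\rm loc}$,
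\begin{align*}
 z'e^{ik'x}\tpsi_{k'}&\to\varphi_0(-x-1)=\textstyle\prod_{j\ge1}F(x+j),\\
 ze^{-ikx}[\cL,\chi]\psi_k&\to-i\bigl(\chi(x)-\chi(x-1)\bigr)\varphi_0(x).
\end{align*}
Also $k'-k\to\pm2\pi$ and $s^2zz'\to-1$. The function $\Pi$ of \eqref{Pi} has period $1$, and the integer translates of $\chi(x)-\chi(x-1)$ sum to $1$. Therefore
\begin{equation*}
 s^{-2}W_\pm(s)\to i\int_0^1e^{\mp2\pi ix}\,\Pi(x)\,dx .
\end{equation*}

The function $\Pi$ is elliptic, with periods $1$ and $i\pi/a$. Its only possible pole in a period cell is at $i\pi/(2a)$, and has order at most two. There the factor with index $n\neq0$ equals $1-B\sinh^2a/\sinh^2(na)$. An elliptic function with at most one simple pole per cell is constant. Consequently
\begin{equation*}
 \Pi(x)=\text{const}+B\sinh^2a\prod_{j\ge1}\Bigl(1-\frac{B\sinh^2a}{\sinh^2(ja)}\Bigr)^2\sum_{n\in\mathbb Z}\sech^2a(x+n).
\end{equation*}
The result now follows from
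\begin{equation}
 \int_{\mathbb R}e^{iDx}\sech^2ax\,dx=\frac{\pi D}{a^2\sinh(\pi D/2a)},\qquad|\im D|<2a,
 \label{sechft}
\end{equation}
with $D=\mp2\pi$.
\end{proof}

\section{Tails of Two-Soliton Solutions\label{tails}}

Let $u$ be a global incoming solution. Assume that $\gamma>\mu(-c_1)$ and that, for some $v\ge c_2$ and $\rho>\mu(v)$,
\begin{equation}
 \|u(t)-U^+(t)\|_{n\ge vt}=O(e^{-\rho t})\qquad\text{as }t\to+\infty .
 \label{clean}
\end{equation}
Here either $U^+=0$, or else $v=c_2$ and $U^+=\sigma_2S_2^+$ is an exact solution. We show that this forces rapid spatial decay on the right. The limiting rate is
\begin{equation*}
 \alpha_*=\frac{\gamma+\rho}{v-c_1}.
\end{equation*}

Let $\bar n(t)$ be smooth, equal to $c_1t$ for $t\le0$ and to $vt$ for $t\ge1$, and put $x=n-\bar n(t)$. For $0<r<\gamma$ and $0<\rho'<\rho$, let $E(t)=e^{rt}$ for $t\le0$ and $E(t)=e^{-\rho't}$ for $t\ge0$. We say that $y$ \emph{has decay} $\alpha$ if, for all such $r,\rho'$ and all $\eta<\alpha$,
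\begin{equation*}
 |y_n(t)|\le CE(t)e^{-\eta x}\qquad(x\ge0,\ t\in\mathbb R).
\end{equation*}

\subsection{Spatial Decay}

\begin{lemma}\label{linear}
Let $\dot y=iKy+f$, where $y$ and $f$ vanish for $x\le0$ and $\|y(t)\|\to0$ as $t\to\pm\infty$. If $f$ has decay $\alpha\in(0,\alpha_*]$, then so does $y$.
\end{lemma}

\begin{proof}
The transform $\hat f(k,t)=\sum_nf_n(t)e^{-ikn}$ is analytic for $\eta=\im k<\alpha$, and $|\hat f|\le CE(t)e^{\eta\bar n(t)}$ locally uniformly in $\eta$. For real $k$, Duhamel's formula from either end gives
\begin{equation}
 \hat y(k,t)=\int_{-\infty}^te^{2i(t-\tau)\cos k}\hat f(k,\tau)\,d\tau
 =-\int_t^\infty e^{2i(t-\tau)\cos k}\hat f(k,\tau)\,d\tau .
 \label{duhamel}
\end{equation}
Let $k=b+i\eta$ with $0\le\eta<\alpha$, and put $\lambda=\re(2i\cos k)=2\sinh\eta\sin b$. The first integral is analytic where $\lambda<c_1\eta+\gamma$, and the second where $\lambda>v\eta-\rho$. These two regions cover the strip, because $\eta<\alpha_*$.

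For each $\eta$, the values of $\sin b\in[-1,1]$ in the overlap form an interval. This interval is nonempty because $\gamma>\mu(-c_1)$ and $\rho>\mu(v)$. So the overlap is path connected in the variables $(\eta,\sin b)$. Lifting paths to the variable $b$, we see that each component of the overlap meets the real axis. The two integrals therefore agree on the overlap, and they continue $\hat y(\cdot,t)$ analytically and periodically to the strip.

Fix $\eta$ and $\lambda_0\in(v\eta-\rho,\,c_1\eta+\gamma)$. Use the first integral if $\lambda\le\lambda_0$ and the second otherwise. In both cases
\begin{equation*}
 |\hat y(b+i\eta,t)|\le\int_{\mathbb R}e^{\lambda_0(t-\tau)}|\hat f(b+i\eta,\tau)|\,d\tau\le Ce^{\lambda_0t}.
\end{equation*}
Shifting the inversion contour gives $|y_n(t)|\le Ce^{\lambda_0t-\eta n}$. Take $\lambda_0$ near the upper endpoint for $t\le0$, and near the lower endpoint for $t\ge0$.
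\end{proof}

Let $\theta(t)$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$.

\begin{lemma}\label{nonlinear}
The remainder $w=u-\theta\,(S_1,0)-U^+$ has decay $\min\{a_2,\alpha_*\}$. Its second component has decay $\min\{3a_2,\alpha_*\}$.
\end{lemma}

\begin{proof}
For $x\ge0$, both $\theta S_1$ and $U^+$ are $O(e^{-a_2x})$. If also $t\le0$, then $S_2$ and $U^+$ are $O(e^{\gamma t-a_2x})$. So \eqref{in} and \eqref{clean} give $\|w\|_{x\ge0}\le CE$. We have $\dot w=iKw+R$, where
\begin{equation*}
 R=N(u)-\theta N(S_1,0)-N(U^+)-\dot\theta\,(S_1,0).
\end{equation*}
Put $w_n^\sharp=\max_{|l-n|\le1}|w_l|$. Since $N$ is cubic, for $x\ge1$
\begin{equation}
 |R_n+\dot\theta\,(S_{1,n},0)|\le C\bigl((w_n^\sharp)^2+e^{-2a_2x}\bigr)w_n^\sharp+CE\,e^{-3a_2x}.
 \label{cubic}
\end{equation}
The function $y=\chi(x)w$ satisfies $\dot y=iKy+f$, where $f-\chi R$ is $O(E)$ and is supported in $0\le x\le3$.

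We first obtain some positive decay. Let $\omega=e^{\beta\min\{x,M\}}$ with $\beta>0$ small. Splitting \eqref{cubic} at $x=L$ and using the self-adjointness of $K$, we find
\begin{equation}
 \Bigl|\frac d{dt}\|\omega y\|\Bigr|\le C(\beta+e^{-2a_2L}+E^2)\|\omega y\|+C_LE,
 \label{gronwall}
\end{equation}
with constants independent of $M$. Choose $\beta$ and $L$ so that $C(\beta+e^{-2a_2L})<\frac12\min\{\gamma,\rho\}$; this choice does not depend on $r,\rho'$. The function $E^2$ is integrable, and $\|\omega y\|=O(E)$ for fixed $M$. Apply Gronwall's inequality from $-\infty$ for $t\le0$, and from $+\infty$ for $t\ge0$. For $r>\gamma/2$ and $\rho'>\rho/2$ this gives $\|\omega y\|\le CE$ uniformly in $M$. So $w$ has decay $\beta$.

Suppose now that $w$ has decay $\beta\le a_2$. By \eqref{cubic}, the first component of $f$ has decay $\min\{3\beta,a_1\}$ and the second has decay $3\beta$. By Lemma~\ref{linear}, $w$ has decay $\min\{3\beta,a_2,\alpha_*\}$. Finitely many repetitions prove the first assertion, and one more proves the second.
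\end{proof}

\subsection{From Algebraic to Exponential Rates}

The next lemma allows \eqref{clean} to be deduced from an algebraic rate.

\begin{lemma}\label{rate}
Let $u$ be any global incoming solution, and suppose that $\|u(t)\|_{n\ge vt}=O(t^{-1-\epsilon})$ as $t\to+\infty$. Then $\|u(t)\|_{n\ge v't}$ decays exponentially for every $v'>v$.
\end{lemma}

\begin{proof}
For $t\le0$ and $U^+=0$, the argument based on \eqref{gronwall} uses only \eqref{in}. Thus $\|u(0)\|_{n\ge X}\le Ce^{-\beta X}$ for some $\beta>0$. For $t\ge0$ let $y=\chi(n-vt)u$. Then $\dot y=iKy+f$, with $\|y\|\to0$ and $\int_0^\infty\|f\|\,dt<\infty$. Define
\begin{equation*}
 m(\nu,X)=\sup_{t\ge0}\|u(t)\|_{n\ge\nu t+X}.
\end{equation*}
Then $m(v,X)\to0$ as $X\to\infty$. We claim that there is $C\ge1$ such that, for $\nu\ge v$, $X\ge3$ and $0<\delta\le1$,
\begin{equation}
 m\bigl(\nu+2\delta,(1+2\delta)X\bigr)\le Ce^{-\delta^2X/C}+C\,m(\nu,X)^2 .
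 \label{recursion}
\end{equation}

Fix $t\ge0$ and put $L=t+X$. We must estimate $y(t)$ on $n\ge\nu t+X+2\delta L$. Let $\Phi(\zeta)=\pi^{-1/2}\int_{-\infty}^\zeta e^{-\xi^2}d\xi$, and let $P$ be the Fourier multiplier $\Phi(\sqrt L\,(2\sin k-\nu-\delta))$. Then $0\le P\le1$, and
\begin{equation*}
 y(t)=(1-P)\Bigl(e^{iKt}y(0)+\int_0^te^{iK(t-\tau)}f\,d\tau\Bigr)-P\int_t^\infty e^{iK(t-\tau)}f\,d\tau .
\end{equation*}
Split $f(\tau)$ at the site $\nu\tau+X+1$, and $y(0)$ at $X+1$. The right part of $f(\tau)$ is cubic, with norm at most $Cm(\nu,X)^2\|u(\tau)\|_{n\ge v\tau}$. So the right parts contribute at most $Ce^{-\beta X}+Cm(\nu,X)^2$.

For the left parts put $\Delta=t-\tau\le L$. Source and observation sites are separated by at least $\nu\Delta+2\delta L-1$. Conjugate the multiplier by $e^{\eta n}$, where
\begin{equation*}
 \eta=\epsilon_0\delta L/(L+|\Delta|)
\end{equation*}
and $\epsilon_0$ is a small absolute constant. On the line $\im k=\eta$ let $\xi=\re(2\sin k)-\nu-\delta$. Then $\re(2i\cos k)-\nu\eta=\eta(\xi+\delta)+O(\eta^3)$. Integrating $e^{-\zeta^2}$ along horizontal lines gives
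\begin{equation*}
 |1-P|\le e^{CL\eta^2-L\xi_+^2},\qquad|P|\le e^{CL\eta^2-L\xi_-^2},\qquad\xi_\pm=\max\{\pm\xi,0\}.
\end{equation*}
The first bound is used when $\Delta\ge0$ and the second when $\Delta\le0$. In either case $\Delta\eta\xi-L\xi_\pm^2\le\Delta^2\eta^2/(4L)$. The logarithm of the operator norm from source to observation sites is therefore at most
\begin{equation*}
 1-\eta\delta(2L-\Delta)+\frac{\Delta^2\eta^2}{4L}+CL\eta^2+C|\Delta|\eta^3
 \le1-\tfrac12\epsilon_0\delta^2L+C\epsilon_0^2\delta^2L .
\end{equation*}
For small $\epsilon_0$ this proves \eqref{recursion}, since $L\ge X$ and $\|f\|$ is integrable.

Now fix a small $\delta$, and take $X$ so large that $m_0=m(v,X)\le e^{-1}/(2C)$. Let $C_1=2+\log(4C^2)$, and let $J$ be the largest integer with $2^{-J}\delta^2X/C\ge C_1$; it is positive for large $X$. Apply \eqref{recursion} successively with $\delta_j=2^{(j-J)/2}\delta$, $j=0,\dots,J-1$. The resulting values satisfy
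\begin{equation*}
 m_{j+1}\le Ce^{-2^jC_1}+Cm_j^2,
\end{equation*}
so $m_j\le e^{-2^j}/(2C)$ by induction. Since $2\sum_j\delta_j<5\delta$, we obtain
\begin{equation*}
 m(v+5\delta,e^{5\delta}X)\le e^{-2^J}\le e^{-\delta^2X/(2CC_1)}.
\end{equation*}
Taking $e^{5\delta}X=\delta t$ proves the lemma for $v'=v+6\delta$.
\end{proof}

\section{Inelastic Interactions in the Coupled System\label{inelastic}}

\subsection{The Obstruction}

\begin{proposition}\label{obstruction}
Assume \eqref{clean} and the conditions stated with it, and let $s=\Lambda(\kappa)\notin\Sigma$. If the sideband $k'=k_\pm(s)$ satisfies $\im k'<\min\{2a_2,\alpha_*\}$, then $W_\pm(s)=0$.
\end{proposition}

\begin{proof}
We work with $t\le0$ and $x=n-c_1t$, and $r<\gamma$ may be taken as close to $\gamma$ as we wish. Let $p^+$ be the second component of $U^+$. By Lemma~\ref{nonlinear} and \eqref{in}, there are $\beta<a_2$ and $\alpha$ with $\im k'<\alpha<3\beta$ such that, for $x\ge-2$,
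\begin{equation}
 |q-S_1|+|p|\le Ce^{rt-\beta x},\qquad|p-p^+|\le Ce^{rt-\alpha x}.
 \label{rightbounds}
\end{equation}

Each of $S_2$ and $p^+$ has the form $Ae^{st+i\kappa x}/(1+C'e^{2\gamma t-2a_2x})$ with $C'>0$. Call the coefficients $A_-$ and $A_+$ respectively; then $A_-\neq0$. Define
\begin{equation*}
 Z=(1-\chi)S_2+\chi p^+,\qquad Z_0=\bigl(A_-(1-\chi)+A_+\chi\bigr)e^{i\kappa x},\qquad g=(s-\cL)Z_0 .
\end{equation*}
Then $g=O(e^{-2a_1|x|-a_2x})$, and Lemma~\ref{flux} gives
\begin{equation}
 \int\tpsi_{k'}\,g\,dx=A_-W_\pm(s).
 \label{mean}
\end{equation}
Define $f$ by $\cD(p-Z)=f-e^{st}g(x)$. We claim that, for some $r_1>\gamma$ and uniformly for $k$ near $k'$,
\begin{equation}
 \sum_n|\tpsi_k(x)f_n(t)|\le Ce^{r_1t},\qquad
 \sum_n|\tpsi_k(x)(p-Z)_n(t)|\le Ce^{rt}.
 \label{sums}
\end{equation}

The second bound follows from \eqref{in}, \eqref{testbound} and \eqref{rightbounds}. For the first, note that
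\begin{equation*}
 \cD p=i\bigl(|p|^2+B(|q|^2-|S_1|^2)\bigr)Kp .
\end{equation*}
For $x\ge-1$ we have $f=\cD p-\cD(Z-e^{st}Z_0)=O(e^{2rt-3\beta x})$. This region contributes $O(e^{2rt})$. For $x<-1$,
\begin{equation*}
 f=\bigl(\cD p-i|S_2|^2KS_2\bigr)+iVK\bigl(S_2-A_-e^{st+i\kappa x}\bigr).
\end{equation*}
For any $\vartheta\in(0,1]$,
\begin{equation*}
 |S_2|\le Ce^{\vartheta(\gamma t-a_2x)},\qquad
 |S_2-A_-e^{st+i\kappa x}|\le Ce^{(1+\vartheta)(\gamma t-a_2x)}.
\end{equation*}
Together with \eqref{in} and $(1+\vartheta)a_2\le2a_1$, these give
\begin{equation*}
 |f|\le C\bigl(e^{2rt}+e^{rt+\vartheta(\gamma t-a_2x)}+e^{(1+\vartheta)\gamma t}\bigr)\qquad(x<-1).
\end{equation*}
Choose $\vartheta$ with $\vartheta a_2<\delta$, where $\delta$ is the exponent in \eqref{testbound}. Then choose $r$ with $2r>\gamma$ and $r+\vartheta\gamma>\gamma$. This proves \eqref{sums}.

By \eqref{transposed}, for $y=p-Z$,
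\begin{equation*}
 \frac d{dt}\sum_ne^{-\Lambda(k)t}\tpsi_k(x)y_n=\sum_ne^{-\Lambda(k)t}\tpsi_k(x)(\cD y)_n .
\end{equation*}
The bounds above justify termwise differentiation and summation by parts. Take $k=k_\pm(s-\epsilon)$ with small $\epsilon>0$, so that $\Lambda(k)=s-\epsilon$, and integrate over $t\le0$. The term at $-\infty$ vanishes by \eqref{sums} with $r>\gamma-\epsilon$. The term at $t=0$ and the integral containing $f$ remain bounded as $\epsilon\to0$. Hence so does
\begin{equation*}
 \int_{-\infty}^0e^{\epsilon t}\,\Gamma_k(t)\,dt,\qquad\Gamma_k(t)=\sum_n(\tpsi_kg)(n-c_1t).
\end{equation*}
The function $\Gamma_k$ has period $1/|c_1|$ and converges uniformly to $\Gamma_{k'}$. Multiplying the integral by $\epsilon$ and letting $\epsilon\to0$, we find that $\Gamma_{k'}$ has mean zero. That mean is the left side of \eqref{mean}.
\end{proof}

\subsection{Proofs of the Theorems}

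Let $s=\Lambda(\kappa)$, let $k'$ be the sideband with the smaller imaginary part, and let $W$ be its amplitude. We first show that the conclusions of (a) and (b) hold, under their respective assumptions, whenever
\begin{equation}
 s\notin\Sigma\qquad\text{and}\qquad W(s)\neq0 .
 \label{good}
\end{equation}

In case (a), Lemma~\ref{lower} gives $\im k'<a_2$. So we can choose $c_2<v<v'<2$ with $(v'-c_1)\im k'<\gamma$. Suppose that \eqref{ahead} fails. Then Lemma~\ref{rate} gives \eqref{clean} with velocity $v'$, with $U^+=0$, and with some $\rho>0=\mu(v')$. Also $\gamma>0=\mu(-c_1)$ and $\im k'<\alpha_*$. Proposition~\ref{obstruction} now contradicts \eqref{good}.

In case (b), Lemma~\ref{lower} gives $\im k'<2a_2$. Suppose that the collision is strictly elastic. Since $a_1\ge a_2$, we have $\|S_1^+\|_{n\ge c_2t}=O(e^{-\gamma t})$. So \eqref{clean} holds with $v=c_2$, $U^+=\sigma_2S_2^+$ and any $\rho\in(\mu(c_2),\gamma)$. As $\rho\to\gamma$ we have $\alpha_*\to2a_2$, and Proposition~\ref{obstruction} again contradicts \eqref{good}.

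\begin{proof}[Proof of Theorem~\ref{main}]
Since $B\neq0,1$ and \eqref{nonres} holds, the limit in Proposition~\ref{limit} is not zero. So $W_+$ and $W_-$ are meromorphic in $\mathcal H$ and not identically zero. Let $\mathcal Z$ be the set of $\kappa\in\Omega$ for which $\Lambda(\kappa)$ lies in $\Sigma$ or is a zero of $W_+$ or $W_-$. By Lemma~\ref{roots} it has no accumulation point in $\Omega$, and \eqref{good} holds outside it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isolated}]
Now $s$, $\kappa$ and $k'$ are fixed, and $\kappa,k'$ have imaginary parts in $(0,2a_1)$. The compact operator $VK(s-\cL_0)^{-1}$ is linear in $B$. By the analytic Fredholm theorem, $s\notin\Sigma$ outside a discrete set of $B\in\mathbb C$, and $W(s)$ is meromorphic in $B$ and regular at $B=0$. Adding the identities of Lemma~\ref{flux} gives
\begin{align*}
 W(s)&=-2i\cos\kappa\int\tpsi_{k'}Ve^{i\kappa x}\,dx\\
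 &=-4iB\sinh^2a_1\cos\kappa\cos k'\int e^{i(\kappa-k')x}\sech^2a_1x\,dx+O(B^2).
\end{align*}
The coefficient of $B$ is not zero, by \eqref{sechft} and because $\kappa$ and $k'$ are not real. So the zeros of $W(s)$ in $B$ have no finite accumulation point.
\end{proof}

The results also apply to the $N$-component lattice proposed at the end of \cite{AOT}, in which the nonlinear coefficient of the $j$-th equation is $\sum_kB_{j,k}|q^{(k)}_n|^2$. Suppose that all $B_{k,k}>0$. Any two components form an invariant subsystem. With the target in component $k$ and the projectile in component $j$, rescaling reduces this subsystem to \eqref{sys} with $B=B_{j,k}/B_{k,k}$ and $B'=B_{k,j}/B_{j,j}$. Theorem~\ref{main} therefore gives inelastic collisions in the subsystem as soon as $B_{j,k}$ differs from both $0$ and $B_{k,k}$.

Three questions are not settled here. We have not treated pairs of solitons outside the ranges (a) and (b), or those with exceptional parameters. We have not excluded solutions that approach two solitons more slowly than in \eqref{in} or \eqref{out}. Finally, \eqref{ahead} does not measure how much radiation a collision produces, and a positive lower bound for it remains to be found.

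\end{document}
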